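\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssl}{\mathfrak{sl}}

\begin{document}

\title[The Farber--Oprea conjecture in rational homotopy theory]
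{$C_\infty$-models of fibrewise joins and the failure of the Farber--Oprea
conjecture in rational homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the rationality conjecture of Farber and Oprea for rational homotopy
types. The conjecture predicts that the sequential topological complexities
$\TC_r$ of a space form an arithmetic progression for large $r$. For all
$\ell\ge2$ and $\kappa\ge1$ we construct a simply connected closed manifold $M$,
of rational category $c$, such that $\TC_r(M_\Q)=rc$ if $\ell$ divides $r$ and
$\TC_r(M_\Q)\le rc-\kappa$ otherwise. The dependence on $r$ modulo $\ell$ comes
from the representation theory of $\ssl_2$. To pass from cocycles to motion
planners we show that the rational $\TC_r$ of a Poincar\'e duality space $X$
exceeds by at most one the order to which a fundamental cocycle of $X^r$ can vanish
along the diagonal. This is obtained by counting degrees in a homotopy transfer
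on a fibrewise join.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2003 Farber \cite{Farber2003} introduced the topological complexity of a space
$X$, which measures how many continuous rules are needed to join any two points of
$X$ by a path. In 2010 Rudyak \cite{Rudyak2010} considered paths through $r$
prescribed points and obtained a sequence of homotopy invariants $\TC_r(X)$,
$r\ge2$. They are related to the Lusternik--Schnirelmann category by the
inequalities $\cat(X^{r-1})\le\TC_r(X)\le\cat(X^r)$, see \cite{BGRT2014}.

In 2019 Farber and Oprea \cite{FO2019} assembled these numbers into the series
\[
\Ff_X(t)=\sum_{r\ge1}\TC_{r+1}(X)\,t^r .
\]
Their \emph{rationality conjecture}, formulated for finite complexes, states that
$\Ff_X(t)=P(t)/(1-t)^2$ for a polynomial $P$, and that $P(1)=\cat(X)$. The first
assertion means that $\TC_r(X)$ is eventually an arithmetic progression, and the
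second one identifies its difference. The conjecture has been verified for many
spaces, among them right-angled Artin groups and various polyhedral products
\cite{FO2019,AGO2022}, and torsion-free hyperbolic groups \cite{HL2022}. In 2020
Farber, Kishimoto and Stanley \cite{FKS2020} proved its analogue for the
zero-divisor cup-length. They also refuted the second assertion, by means of a space
violating Ganea's conjecture. Their example satisfies the first assertion.

For simply connected rational spaces the category is additive under products, by the
work of Hess \cite{Hess1991} and F\'elix, Halperin and Lemaire \cite{FHL1998}. Hence
the rationalization $X_\Q$ of a simply connected finite complex satisfies
\begin{equation}\label{eq:sandwich}
(r-1)\,\cat(X_\Q)\le\TC_r(X_\Q)\le r\,\cat(X_\Q).
\end{equation}
So the phenomenon found in \cite{FKS2020} does not occur, and the whole conjecture
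for $X_\Q$ says that the bounded sequence $r\,\cat(X_\Q)-\TC_r(X_\Q)$ is eventually
constant. Lechuga and Murillo \cite{LM2007}, Jessup, Murillo and Parent
\cite{JMP2012} and Carrasquel-Vera \cite{Carrasquel2017} expressed rational
topological complexity in terms of Sullivan models. For formal spaces it coincides
with the zero-divisor cup-length, so that the conjecture holds for their
rationalizations. To our knowledge the non-formal case has remained open.

In this paper we show that the conjecture is false for rational homotopy types. For
all integers $\ell\ge2$ and $\kappa\ge1$ we find a simply connected, rationally
elliptic closed manifold $M$ such that, for every $r\ge2$,
\[
\TC_r(M_\Q)=r\,\cat(M_\Q)\ \text{ if }\ell\mid r,\qquad
\TC_r(M_\Q)\le r\,\cat(M_\Q)-\kappa\ \text{ if }\ell\nmid r
\]
(Theorem \ref{thm:main}). In particular $(1-t)^k\Ff_{M_\Q}(t)$ is not a polynomial
for any $k$ (Corollary \ref{cor:main}). Our upper bounds concern $M_\Q$, and we make
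no claim about the conjecture for the unlocalized manifold $M$.

The plan of the paper is the following. In Section \ref{sec:order} we recall what we
need on sectional category and attach to a Poincar\'e duality space $X$ the order
$\nu_r$ of the fundamental class of $X^r$ along the diagonal (Definition
\ref{def:order}). In Section \ref{sec:join} we transfer the multiplication of a
fibrewise join to a small module, estimate the transferred operations (Lemma
\ref{lem:count}), and deduce that $\nu_r\le\TC_r(X_\Q)\le\nu_r+1$ (Theorem
\ref{thm:bound}). In Section \ref{sec:example} we construct a minimal Sullivan
algebra for which $\nu_r$ takes its largest possible value exactly when $\ell$
divides $r$ (Propositions \ref{prop:divisible} and \ref{prop:nondivisible}), and we
prove the main theorem. Section \ref{sec:conclusions} contains a summary and some
questions.

\section{Sequential topological complexity and the order of the fundamental class
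along the diagonal}\label{sec:order}

This section fixes the notation, collects the known results that we use, and
introduces the algebraic invariant that will be computed in Section
\ref{sec:example}. Differential graded commutative algebras (DGCAs) are taken over
$\Q$. Our reference for Sullivan models and semifree modules is \cite{FHT2001}.

\subsection{Sectional category and Sullivan models}

\begin{definition}
The \emph{sectional category} $\secat(p)$ of a fibration $p\colon E\to Y$ is the
least $n$ such that $Y$ is covered by $n+1$ open sets over each of which $p$ has a
section. For $r\ge2$, the \emph{sequential topological complexity} $\TC_r(X)$ is the
sectional category of the fibration $X^{[0,1]}\to X^r$ that evaluates a path at $r$
equally spaced points. This fibration is equivalent to the diagonal $X\to X^r$.
\end{definition}

Let $X$ be a simply connected CW complex of finite type with minimal model
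$\Aa=(\Lambda V,d)$. We write $v^{(j)}$ for the copy of $v\in\Aa$ in the $j$-th
factor of $\Aa^{\otimes r}$. The multiplication $\Aa^{\otimes r}\to\Aa$ is a model
of the diagonal. Its kernel $K_r$ is the ideal generated by the differences
$v^{(i)}-v^{(j)}$, $v\in V$.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item \textup{(\cite{Schwarz1966})} A fibration over a CW complex has sectional
category at most $n$ if and only if the fibrewise join of $n+1$ copies of it has a
section.
\item \textup{(\cite{Carrasquel2017})} $\TC_r(X_\Q)$ is the least $k$ such that the
projection $\Aa^{\otimes r}\to\Aa^{\otimes r}/K_r^{k+1}$ has a homotopy retraction
of DGCAs. In particular, for this $k$ the projection is injective in cohomology.
\item \textup{(\cite{FHL1998}, \cite[\S38]{FHT2001})} If $H^*(X;\Q)$ satisfies
Poincar\'e duality, then $\cat(X_\Q)$ is the largest $k$ such that the top
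cohomology class has a representative in $\Lambda^{\ge k}V$.
\end{enumerate}
\end{proposition}

\subsection{The order of a fundamental class}

\begin{definition}\label{def:order}
A \emph{Poincar\'e model} of degree $N$ is a minimal Sullivan algebra
$\Aa=(\Lambda V,d)$ of finite type, with $V=V^{\ge2}$, whose cohomology is a
Poincar\'e duality algebra of degree $N$. A \emph{fundamental cocycle} is a
non-exact cocycle of degree $N$. An \emph{orientation} is a linear form on $\Aa^N$,
extended by zero to $\Aa$, which vanishes on exact elements and not on fundamental
cocycles. For a differential ideal $I\subseteq\Lambda^+V$, let $\ord(I)$ be the
largest $k\ge0$ such that $I^k$ contains a fundamental cocycle. We put
\[
e(\Aa)=\ord(\Lambda^+V),\qquad \nu_r(\Aa)=\ord(K_r),
\]
where the second order is taken in the Poincar\'e model $\Aa^{\otimes r}$.
\end{definition}

Thus $e(\Aa)=\cat(X_\Q)$ by Proposition \ref{prop:known}(3). We say that a DGCA
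morphism $\Bb\to\Bb'$ has a \emph{module retraction} if it has a left inverse in the
derived category of DG $\Bb$-modules. The use of duality in the next lemma is the same
as in \cite{FHL1998,CKV2016}.

\begin{lemma}\label{lem:order}
Let $\Aa$ and $\Aa'$ be Poincar\'e models and let $I\subseteq\Aa^+$ be a
differential ideal.
\begin{enumerate}
\item We have $\ord(I)\le k$ if and only if some orientation vanishes on $I^{k+1}$.
In this case $\Aa\to\Aa/I^{k+1}$ has a module retraction.
\item We have $e(\Aa\otimes\Aa')=e(\Aa)+e(\Aa')$ and
$\nu_r(\Aa\otimes\Aa')=\nu_r(\Aa)+\nu_r(\Aa')$.
\item We have $\nu_r(\Aa)\le r\,e(\Aa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both conditions say that the line $H^N(\Aa)$ injects into $H^N(\Aa/I^{k+1})$.
If an orientation $\Phi$ vanishes on $I^{k+1}$, then $a\mapsto\Phi(a\,\cdot)$ is a
quasi-isomorphism of DG modules from $\Aa$ to its shifted linear dual, and it factors
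through $\Aa/I^{k+1}$. This gives the module retraction.

(2) Let $I'\subseteq\Aa'^+$ be a differential ideal and put
$I''=I\otimes\Aa'+\Aa\otimes I'$. The tensor product of two fundamental cocycles
gives $\ord(I'')\ge\ord(I)+\ord(I')$. The tensor product of two orientations as in
(1) gives the opposite inequality. Both assertions are special cases.

(3) The ideal $K_r$ is contained in the augmentation ideal of $\Aa^{\otimes r}$,
whose order is $r\,e(\Aa)$ by (2).
\end{proof}

\begin{example}\label{ex:sphere}
Let $x\in V$ be closed and of even degree. For $m\ge1$ the cocycle
\begin{equation}\label{eq:pi}
\pi_{r,m}=\bigl(x^{(1)}-x^{(2)}\bigr)^{2m}\prod_{j=3}^r\bigl(x^{(j)}-x^{(1)}\bigr)^m
\end{equation}
lies in $K_r^{rm}$. It contains the monomial $(x^{(1)}\cdots x^{(r)})^m$ with the
non-zero coefficient $(-1)^m\binom{2m}{m}$. Taking $m=1$ we see that the minimal
model of $S^2$ has $e=1$ and $\nu_r=r$.
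\end{example}

\section{Homotopy transfer on fibrewise joins and an upper bound for
$\TC_r$}\label{sec:join}

In this section we prove that $\nu_r$ determines $\TC_r(X_\Q)$ up to one unit
(Theorem \ref{thm:bound}). Lemma \ref{lem:order} provides a retraction of modules,
while a section of a fibrewise join is a retraction of algebras. For the
Lusternik--Schnirelmann category this gap is closed by Hess's theorem
\cite{Hess1991}, see also \cite[\S29]{FHT2001}, and Lemma \ref{lem:retraction} below
is a statement of the same kind. Module models of joins were studied in
\cite{FGKV2006}. Here we also need control of their multiplicative structure.

Throughout the section $X$ is a simply connected CW complex of finite type with minimal
model $\Aa$. We fix $r\ge2$ and $n\ge1$, and we put $\Bb=\Aa^{\otimes r}$ and
$K=K_r$.

\subsection{The unital $C_\infty$-algebra of a fibrewise join}

Let $E\to Y=X_\Q^r$ be the fibration defining $\TC_r(X_\Q)$. Factor the
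multiplication $\Bb\to\Aa$ as a minimal relative Sullivan algebra
$\Bb\to\Ee=\Bb\otimes\Lambda U$ followed by a quasi-isomorphism $\Ee\to\Aa$. Since
$\Bb\to\Aa$ is onto, we may subtract elements of $\Bb$ from the generators and assume
that $U$ is mapped to zero. Write
\[
\Ee=\Bb\oplus L,\qquad L=\Bb\otimes\Lambda^+U .
\]
The component $\eps\colon L\to\Bb$ of the differential is $\Bb$-linear and takes
values in $K$. The fibre of $E\to Y$ is a connected loop space, so its minimal model
has zero differential. Therefore
\begin{equation}\label{eq:minimal}
dU\subseteq\Bb^+\otimes\Lambda U .
\end{equation}

Let $\Omega$ be the DGCA of polynomial forms on the simplex $\Delta^n$, with
barycentric coordinates $t_0,\dots,t_n$. For $S\subseteq\{0,\dots,n\}$ let
$\Omega_S$ be the ideal of forms whose restriction to the face $t_i=0$ vanishes for
every $i\in S$. Let $L_S\subseteq\Ee^{\otimes_\Bb(n+1)}$ be the summand with a factor
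$L$ in the positions $i\in S$ and a factor $\Bb$ in the other positions. Then
\[
\Jj=\bigoplus_S L_S\otimes\Omega_S\ \subseteq\ \Ee^{\otimes_\Bb(n+1)}\otimes\Omega
\]
is a sub-DGCA containing $\Bb$. It consists of the forms whose restriction to each
face $t_i=0$ does not involve the $i$-th copy of $\Ee$.

\begin{lemma}\label{lem:joinmodel}
The inclusion $\Bb\to\Jj$ is a model of the fibrewise join of $n+1$ copies of
$E\to Y$.
\end{lemma}

\begin{proof}
The join is glued from the spaces $E^T_Y\times\Delta^T$, where $T$ runs over the
non-empty subsets of $\{0,\dots,n\}$ and $E^T_Y$ is the fibre product. An element of
$\Jj$ restricts on the face $\Delta^T$ to an element of
$\Ee^{\otimes_\Bb T}\otimes\Omega(\Delta^T)$, and these restrictions are compatible
with the gluing. This defines a morphism, under $\Bb$, from $\Jj$ to the polynomial
forms on the join. Filter both sides by the skeleta of $\Delta^n$. On the graded pieces
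we get the maps from $\Ee^{\otimes_\Bb T}\otimes\Omega(\Delta^T,\partial\Delta^T)$
to the forms on $E^T_Y\times(\Delta^T,\partial\Delta^T)$. They are
quasi-isomorphisms because $\Ee^{\otimes_\Bb T}$ is a model of $E^T_Y$
\cite[\S15]{FHT2001}.
\end{proof}

The cohomology of $\Omega_S$ is $\Q$ in degree $0$ if $S=\emptyset$, it is $\Q$ in
degree $n$ if $S=\{0,\dots,n\}$, and it vanishes otherwise. Choose a contraction of
each $\Omega_S$ onto its cohomology, satisfying the usual side conditions, with the
constant $1$ representing the generator for $S=\emptyset$. Denote again by $\eps$ the
part of the differential of $\Jj$ that lowers $|S|$. It is the sum of the maps $\eps$
of the single factors. Tensoring with the $L_S$ we obtain a $\Bb$-linear contraction
$(i_0,p_0,h_0)$ of $(\Jj,d-\eps)$ onto
\[
\Bb\oplus P,\qquad P=L_{\{0,\dots,n\}}\otimes H^n(\Omega_{\{0,\dots,n\}}).
\]
The perturbation lemma turns it into a $\Bb$-linear contraction of $(\Jj,d)$:
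\begin{equation}\label{eq:perturbed}
i=\sum_{k\ge0}\pm(h_0\eps)^ki_0,\qquad p=\sum_{k\ge0}\pm p_0(\eps h_0)^k,\qquad
h=\sum_{k\ge0}\pm(h_0\eps)^kh_0 .
\end{equation}
The new differential $m_1$ of $\Bb\oplus P$ is the old one plus $p_0\eps i$. The sums
are finite since $\eps$ lowers $|S|$. The side conditions persist, $i(1)=1$ and
$h(1)=0$.

By \cite[Theorems 10 and 12]{CG2008}, homotopy transfer gives a strictly unital
$C_\infty$-structure $(m_j)$ on $\Bb\oplus P$ and a strictly unital
$C_\infty$-morphism $(f_j)$ from $\Bb\oplus P$ to $\Jj$ with $f_1=i$. For $j\ge2$ the
operation $m_j$ is a signed sum over binary trees with $j$ leaves, in which one applies
$i$ at the leaves, the product at the vertices, $h$ on the $j-2$ internal edges and $p$
at the root. For $f_j$ one replaces $p$ by $h$. In particular all these maps are
$\Bb$-multilinear.

The next lemma is proved by counting degrees along the trees, as is done in
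\cite{FL2023} for the operations on the cohomology of a highly connected manifold.
We count the degree of forms on the simplex.

\begin{lemma}\label{lem:count}
We have $m_1(P)\subseteq K^n\oplus P$, and
$m_j(P,\dots,P)\subseteq K^n\cdot(\Bb\oplus P)$ for all $j\ge2$.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:perturbed} into the tree formula or, for $j=1$, into
$p_0\eps i$. A term in which $\eps$ occurs $k$ times contains $h_0$ exactly $k+j-2$
times. Each of the $j$ arguments enters with form degree $n$, the operator $h_0$
lowers the form degree by one, and $\eps$ preserves it. So $p_0$ is applied to a form
of degree $jn-k-j+2$. The term vanishes unless this degree is $0$ or $n$.

If the degree is $0$, the term lies in $\Bb$ and $k=n+1+(j-1)(n-1)>n$. If the degree
is $n$, the term lies in $P$ and $k=n+(j-2)(n-1)$, which is at least $n$ when $j\ge2$.
Finally, $\eps(\Jj)\subseteq K\Jj$ and all the operators involved are $\Bb$-linear.
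Hence the term lies in $K^k\cdot(\Bb\oplus P)$.
\end{proof}

\begin{definition}\label{def:weights}
Let $J\subseteq\Bb^+$ be a differential ideal. A relative Sullivan algebra
$\Cc=\Bb\otimes\Lambda Z$ is \emph{weighted modulo $J$} if $Z$ has a well-ordered
homogeneous basis, with a positive integer weight assigned to each basis element $z$,
such that:
\begin{enumerate}
\item $dz$ lies in the subalgebra generated by $\Bb$ and the preceding basis elements;
\item $dz$ is congruent modulo $J\Cc$ to an element of the same weight as $z$.
\end{enumerate}
Here $\Bb$ has weight zero and weights add under multiplication.
\end{definition}

\begin{proposition}\label{prop:weighted}
The inclusion $\Bb\to\Jj$ has a relative Sullivan model which is weighted modulo
$K^n$.
\end{proposition}

\begin{proof}
We take the cobar construction of the Harrison bar construction of $\Bb\oplus P$ over
$\Bb$, cf.\ \cite[Chapters 11 and 13]{LV2012}, and identify the units. Explicitly,
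let $\Cc$ be the graded commutative $\Bb$-algebra generated by symbols
$[p_1|\cdots|p_j]$, with $j\ge1$ and $p_1,\dots,p_j\in P$, of degree
$\sum\deg p_k-j+1$, which are $\Bb$-multilinear and vanish on shuffle products. Allow
entries in $\Bb\oplus P$ by setting $[1]=1$ and by declaring a symbol of length at
least two to be zero if it has an entry $1$. The differential is
\begin{equation}\label{eq:cobar}
\begin{split}
d[p_1|\cdots|p_j]={}&\sum_{0<k<j}\pm[p_1|\cdots|p_k]\cdot[p_{k+1}|\cdots|p_j]\\
&+\sum_{k,l}\pm[p_1|\cdots|m_l(p_{k+1},\dots,p_{k+l})|\cdots|p_j],
\end{split}
\end{equation}
with the signs of the equations for a $C_\infty$-morphism. The $C_\infty$-relations
give $d^2=0$. The conventions about $1$ are compatible with \eqref{eq:cobar} by strict
unitality: when an entry is $1$, the terms that do not vanish cancel in pairs. Since
$(f_j)$ is a strictly unital $C_\infty$-morphism, the assignment
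$[p_1|\cdots|p_j]\mapsto f_j(p_1,\dots,p_j)$ is a morphism of DGCAs $\Cc\to\Jj$ under
$\Bb$.

Give a symbol of length $j$ the weight $j$. The differential does not increase the
weight. Its weight-preserving part consists of the first sum in \eqref{eq:cobar} and
of the internal differentials of $\Bb$ and $P$. The first sum alone is the cobar
differential of a cofree Lie coalgebra on a free $\Bb$-module. It is acyclic in every
weight $\ge2$, because the commutative operad is Koszul \cite[\S13.1]{LV2012}.
Filtering by the number of factors, we see that the whole weight-preserving part is
acyclic in these weights. Hence the subcomplex $\Bb\oplus P$ of elements of weight at
most one is quasi-isomorphic to $\Cc$. Its map to $\Jj$ is the quasi-isomorphism $i$,
so $\Cc\to\Jj$ is a quasi-isomorphism.

The monomials in the copies of $U$ give a $\Bb$-basis of $P$. Thus
$\Cc=\Bb\otimes\Lambda Z$, where $Z$ is spanned by the symbols with entries in this
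basis and is concentrated in degrees $\ge3$. Order a basis of $Z$ first by weight and
then by degree. By \eqref{eq:minimal} and $\Bb^1=0$, a generator of the same weight as
$z$ that occurs in $dz$ has smaller degree than $z$. This gives condition (1) of
Definition \ref{def:weights}. Condition (2) follows from \eqref{eq:cobar} and Lemma
\ref{lem:count}.
\end{proof}

\subsection{From module retractions to DGCA retractions}

\begin{lemma}\label{lem:retraction}
Let $\Cc=\Bb\otimes\Lambda Z$ be weighted modulo $J$. If $\Bb\to\Bb/J$ has a module
retraction, then there is a DGCA morphism $\Cc\to\Bb$ which is the identity on $\Bb$.
\end{lemma}

\begin{proof}
Choose a surjective semifree resolution $\zeta\colon R\to\Bb/J$ such that $R$
contains $\Bb$ as a DG submodule on which $\zeta$ is the projection. Then $\ker\zeta$
is acyclic. The module retraction is represented by a morphism of DG modules
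$\eta\colon R\to\Bb$. Since $\Bb^0=\Q$, we have $\eta(1)=1$, and so $\eta$ is the
identity on $\Bb$.

We construct simultaneously a DGCA morphism $\alpha\colon\Cc\to\Bb$ extending the
identity and a chain map $\gamma\colon\Cc\to R$ of degree zero with
\[
\gamma(\Bb)=0,\qquad \gamma(aa')=\alpha(a)\gamma(a')+\gamma(a)\alpha(a'),
\]
subject to the conditions
\begin{equation}\label{eq:induction}
\eta\gamma(a)=0,\qquad \zeta\bigl(\gamma(a)+w\,\alpha(a)\bigr)=0
\qquad\text{for all $a$ of weight $w$.}
\end{equation}
By the Leibniz rule it is enough to satisfy \eqref{eq:induction} on the generators.

Let $z$ be a basis element of weight $w\ge1$, and suppose that $\alpha$ and $\gamma$
have been defined on the preceding ones. The maps $\zeta\alpha$ and $\zeta\gamma$ are
$\Bb$-linear, so they vanish on multiples of elements of $J$. Modulo such multiples
$dz$ has weight $w$. Hence \eqref{eq:induction} shows that the cocycle
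$\gamma(dz)+w\,\alpha(dz)$ lies in $\ker\zeta$. Choose $\psi\in\ker\zeta$ with
\[
d\psi=\gamma(dz)+w\,\alpha(dz),
\]
and set
\[
\alpha(z)=\frac1w\,\eta(\psi),\qquad\gamma(z)=\psi-\eta(\psi).
\]
As $\eta\gamma(dz)=0$, we have $d\eta(\psi)=w\,\alpha(dz)$. It follows that
$d\alpha(z)=\alpha(dz)$ and $d\gamma(z)=\gamma(dz)$. Moreover $\eta\gamma(z)=0$, and
$\gamma(z)+w\,\alpha(z)=\psi$ lies in $\ker\zeta$. This completes the induction.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $X$ be a simply connected CW complex of finite type whose minimal model $\Aa$ is a
Poincar\'e model. Then, for all $r\ge2$,
\[
\nu_r(\Aa)\le\TC_r(X_\Q)\le\nu_r(\Aa)+1 .
\]
\end{theorem}

\begin{proof}
The first inequality follows from Proposition \ref{prop:known}(2). For the second one
put $n=\nu_r(\Aa)+1$. By Lemma \ref{lem:order}(1), the projection $\Bb\to\Bb/K^n$ has
a module retraction. By Lemma \ref{lem:joinmodel}, Proposition \ref{prop:weighted} and
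Lemma \ref{lem:retraction}, a relative Sullivan model of the fibrewise join of $n+1$
copies of $E\to X_\Q^r$ has a DGCA retraction. The base and the fibre of this join are
simply connected rational spaces of finite type. Therefore the retraction is realized
by a homotopy section, and the join has a section. Proposition \ref{prop:known}(1) now
gives $\TC_r(X_\Q)\le n$.
\end{proof}

\section{Elliptic spaces whose topological complexity depends on $r$ modulo
$\ell$}\label{sec:example}

We now fix $\ell\ge2$ and construct a Poincar\'e model $\Aa_\ell$ such that
$\nu_r(\Aa_\ell)=r\,e(\Aa_\ell)$ if and only if $\ell$ divides $r$. We first define an
exterior Sullivan algebra together with a distinguished homology class. We then pass to
a projective bundle, chosen so that this class governs the longest words representing
the fundamental class.

\subsection{The algebra $\Aa_\ell$}

For $1\le i,a\le\ell$ let $S_{ia}$ be the irreducible representation of $\ssl_2(\Q)$
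of dimension $\ell$ if $a=i$, and of dimension $2$ if $a\ne i$. Put
\[
W_i=S_{i1}\otimes\cdots\otimes S_{i\ell},\qquad W=W_1\oplus\cdots\oplus W_\ell,
\qquad q=\dim W=\ell^2\,2^{\ell-1}.
\]
The $a$-th copy of $\ssl_2$ acts on $W$ through the $a$-th tensor factors. Let $E_a$
be its raising operator and $H_a$ its weight operator, so that $[H_a,E_a]=2E_a$. We
fix a basis of $W$ consisting of tensor products of weight vectors. Let $w_i\in W_i$
be the basis vector which is the product of the highest weight vector of $S_{ii}$ and
the lowest weight vectors of the $S_{ia}$, $a\ne i$. Thus
\begin{equation}\label{eq:weight}
H_aw_i=(\ell\,\delta_{ia}-1)\,w_i .
\end{equation}

Grade $W$ by the eigenvalues of $2\ell+1-\sum_aH_a$. These are odd and at least $3$.
The operators $E_a$ have degree $-2$, and every $w_i$ has degree $2\ell+1$. Let
$b_1,\dots,b_\ell$ be generators of degree $3$, and set
\[
\Nn=\Lambda(b_1,\dots,b_\ell)\otimes\Lambda W,\qquad db_a=0,\qquad
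du=\sum_ab_a\,E_au\quad(u\in W).
\]
Since the $E_a$ commute, $d^2=0$. So $\Nn$ is a minimal Sullivan algebra, and it is an
exterior algebra on $\ell+q$ generators. Let $\int\colon\Nn\to\Q$ be the coefficient
of the product of all the generators. It vanishes on exact elements because the $E_a$
have trace zero.

Write $\widehat b_i=\prod_{a\ne i}b_a$. Let $\lambda\colon\Nn\to\Q$ be the linear form
which takes the value $1$ on the monomials
$\widehat b_1w_1,\dots,\widehat b_\ell w_\ell$ and vanishes on all other basis
monomials. These $\ell$ monomials have word length $\ell$ and the same degree
$5\ell-2$.

\begin{lemma}\label{lem:g}
The elements $\widehat b_iw_i$ are closed, and $\lambda$ vanishes on exact elements.
There is a cocycle $g\in\Nn$ of word length $q$ such that $\lambda(F)=\int Fg$ for all
$F\in\Nn$. It satisfies $g^2=0$ and has even degree $2s$, with $s>q$.
\end{lemma}

\begin{proof}
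We have $d(\widehat b_iw_i)=\pm\widehat b_ib_i\,E_iw_i=0$. The monomial
$\widehat b_iw_i$ could occur in an exact element only if $w_i$ occurred in $E_au$ for
some $u\in W_i$ and $a\ne i$. This is impossible, since $w_i$ has the lowest
$H_a$-weight in $W_i$.

The pairing $(F,G)\mapsto\int FG$ on $\Nn$ is non-degenerate. So $\lambda$ is
represented by a unique homogeneous element $g$, of word length $q$, and
$\lambda\circ d=0$ implies $dg=0$. The square of $g$ vanishes because $2q>\ell+q$. The
number $q$ is even and all generators have odd degree at least $3$. Hence $\deg g$ is
even and at least $3q$.
\end{proof}

\begin{definition}
We set $\Aa_\ell=\Nn\otimes\Lambda(x,y)$, where $\deg x=2$, $\deg y=2s-1$, and
\[
dx=0,\qquad dy=x^s-g .
\]
\end{definition}

This is a minimal Sullivan algebra with finitely many generators. As $s>q\ge8$, the
element $dy$ has no quadratic term.

\begin{lemma}\label{lem:Phi}
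The algebra $\Aa_\ell$ is a Poincar\'e model with $e(\Aa_\ell)=c_\ell$, where
$c_\ell=2s-1+\ell$. It has an orientation $\Phi$ which vanishes in word length greater
than $c_\ell$. The only basis monomials of word length $c_\ell$ on which $\Phi$ does not
vanish are the $\widehat b_iw_ix^{2s-1}$, and on these it takes the value $1$.
\end{lemma}

\begin{proof}
The polynomial $x^s-g$ is monic, so the projection of $\Aa_\ell$ onto
$\Nn[x]/(x^s-g)$ is a quasi-isomorphism. The target is a free $\Nn$-module with basis
$1,x,\dots,x^{s-1}$. Taking the coefficient of $x^{s-1}$ and applying $\int$, we get a
linear form on it which kills exact elements and defines a non-degenerate pairing.
Hence the cohomology satisfies Poincar\'e duality, and the pull-back $\Phi$ of this
form to $\Aa_\ell$ is an orientation. For $F\in\Nn$ we have
\[
\Phi(Fx^{s-1})=\textstyle\int F,\qquad \Phi(Fx^{2s-1})=\int Fg=\lambda(F).
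\]
Since $g^2=0$, the form $\Phi$ vanishes on $Fx^j$ for all other $j$. It also vanishes
on multiples of $y$. The first of the displayed expressions is non-zero only in word
length $s-1+\ell+q$, which is less than $c_\ell$ because $q<s$. This proves the
assertions on $\Phi$, and with them $e(\Aa_\ell)\le c_\ell$. Equality holds because
$\widehat b_1w_1x^{2s-1}$ is a fundamental cocycle.
\end{proof}

\subsection{The order of the fundamental class along the diagonal}

Let the copies of $\ssl_2$ act trivially on $b_1,\dots,b_\ell,x,y$, and extend these
actions to $\Aa_\ell$ by derivations. On $\Aa_\ell^{\otimes r}$ we write $E_a^{(j)}$
for the action on the $j$-th factor, and $E_a=\sum_jE_a^{(j)}$ and
$H_a=\sum_jH_a^{(j)}$ for the diagonal actions. The quadratic part of the differential
of $\Aa_\ell^{\otimes r}$ is
\begin{equation}\label{eq:d2}
d_2=\sum_{a,j}b_a^{(j)}E_a^{(j)},
\end{equation}
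and it agrees with $d$ on $\Nn^{\otimes r}$.

\begin{proposition}\label{prop:divisible}
If $\ell$ divides $r$, then $\nu_r(\Aa_\ell)=rc_\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:order}(3) we only have to find a fundamental cocycle in
$K_r^{rc_\ell}$. It suffices to do this for $r=\ell$. In general we then divide the $r$
factors into blocks of size $\ell$ and multiply the cocycles of the blocks.

\underline{Step 1: an invariant tensor}. For each $a$ the representation
$\bigotimes_iS_{ia}$ contains $S_{aa}\otimes\mathrm{Sym}^{\ell-1}(\Q^2)$, and the two
factors of this product are isomorphic. So it contains an invariant vector in which the
product of the highest weight vector of $S_{aa}$ and the lowest weight vectors of the
$S_{ia}$, $i\ne a$, has coefficient $1$. The product of these vectors over all $a$ is a
tensor
\[
T=\sum u_1\otimes\cdots\otimes u_\ell\in W_1\otimes\cdots\otimes W_\ell
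\]
which is killed by every $E_a$ and contains $w_1\otimes\cdots\otimes w_\ell$ with
coefficient $1$.

\underline{Step 2: a cocycle}. In $\Nn^{\otimes\ell}$ consider the elements
\[
\beta=\prod_{a=1}^\ell\prod_{j=2}^\ell\bigl(b_a^{(j)}-b_a^{(1)}\bigr),\qquad
\tau=\sum\bigl(u_1^{(1)}-u_1^{(2)}\bigr)\prod_{i=2}^\ell
\bigl(u_i^{(i)}-u_i^{(1)}\bigr).
\]
Then $\beta\tau\in K_\ell^{\ell^2}$ and $E_a\tau=0$ for all $a$. The element $\beta$
is closed and satisfies $\beta b_a^{(j)}=\beta b_a^{(1)}$ for all $a$ and $j$. Hence
\eqref{eq:d2} gives
\[
d(\beta\tau)=\pm\beta\sum_ab_a^{(1)}E_a\tau=0 .
\]

\underline{Step 3: its value}. The form $\lambda^{\otimes\ell}$ sees only monomials
with exactly one letter from $W$ in each factor. The corresponding part of $\tau$ is
$\tau_0+\sigma(\tau_0)$, where $\tau_0=\sum u_1^{(1)}\cdots u_\ell^{(\ell)}$ and
$\sigma$ is the automorphism exchanging the first two factors.

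We have
\[
\beta=\prod_{a=1}^\ell\Bigl(\sum_{k=1}^\ell\pm\prod_{j\ne k}b_a^{(j)}\Bigr).
\]
In $\tau_0$ the letter in the $j$-th factor belongs to $W_j$, so a monomial of $\beta$
contributes to $\lambda^{\otimes\ell}(\beta\tau_0)$ only if its $j$-th factor is
$\widehat b_j$ for every $j$. There is exactly one such monomial, given by $k=a$ for
each $a$. Therefore $\lambda^{\otimes\ell}(\beta\tau_0)=\pm1$.

For each $a$, the corresponding factor of $\beta$ spans the top exterior power of the
standard representation of the symmetric group, so $\sigma(\beta)=(-1)^\ell\beta$. The
degree of $\lambda$ has the parity of $\ell$, so
$\lambda^{\otimes\ell}\circ\sigma=(-1)^\ell\lambda^{\otimes\ell}$. The two signs
cancel, and $\beta\sigma(\tau_0)$ has the same value as $\beta\tau_0$. We conclude
that $\lambda^{\otimes\ell}(\beta\tau)=\pm2$.

\underline{Step 4: conclusion}. With $\pi_{\ell,2s-1}$ as in \eqref{eq:pi}, the element
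$\Theta=\beta\tau\,\pi_{\ell,2s-1}$ is a cocycle of word length $\ell c_\ell$ which
lies in $K_\ell^{\ell c_\ell}$. By Lemma \ref{lem:Phi}, a monomial of $\Theta$
contributes to $\Phi^{\otimes\ell}(\Theta)$ only if it has word length $c_\ell$ in every
factor. Hence
\[
\Phi^{\otimes\ell}(\Theta)=\pm\binom{4s-2}{2s-1}\,\lambda^{\otimes\ell}(\beta\tau)\ne0,
\]
and $\Theta$ is a fundamental cocycle.
\end{proof}

\begin{proposition}\label{prop:nondivisible}
If $\ell$ does not divide $r$, then $\nu_r(\Aa_\ell)\le rc_\ell-1$.
\end{proposition}

\begin{proof}
Suppose that $\Theta\in K_r^{rc_\ell}$ is a fundamental cocycle. We show that $\ell$
divides $r$. All monomials of $\Theta$ have word length at least $rc_\ell$. Let
$\Theta_0$ be the component of word length exactly $rc_\ell$. It has the following
three properties.
\begin{enumerate}
\item It is a polynomial in the differences $v^{(i)}-v^{(j)}$ of generators, because
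these generate $K_r$.
\item It satisfies $d_2\Theta_0=0$, because $d_2\Theta_0$ is the component of $d\Theta$
of word length $rc_\ell+1$.
\item It satisfies $\Phi^{\otimes r}(\Theta_0)=\Phi^{\otimes r}(\Theta)\ne0$, by Lemma
\ref{lem:Phi}.
\end{enumerate}

The odd derivation $\iota_a=\sum_j\partial/\partial b_a^{(j)}$ kills all differences of
generators, so $\iota_a\Theta_0=0$ by (1). From \eqref{eq:d2} we get Cartan's formula
$\iota_ad_2+d_2\iota_a=E_a$. Thus (2) gives $E_a\Theta_0=0$. The elements of word length
$rc_\ell$ form a finite dimensional representation of the $a$-th copy of $\ssl_2$, and in
such a representation the kernel of the raising operator has no component of negative
weight. Hence every monomial of $\Theta_0$ has non-negative $H_a$-weight, for every
$a$.

By (3) and Lemma \ref{lem:Phi}, one of these monomials has the form
\[
\widehat b_{i_1}w_{i_1}x^{2s-1}\otimes\cdots\otimes\widehat b_{i_r}w_{i_r}x^{2s-1}.
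\]
Let $r_a$ be the number of indices $j$ with $i_j=a$. By \eqref{eq:weight}, the
$H_a$-weight of this monomial is $\ell r_a-r$. These $\ell$ numbers are non-negative and
their sum is zero. Therefore $r=\ell r_1$.
\end{proof}

\subsection{The Farber--Oprea conjecture}

\begin{theorem}\label{thm:main}
Let $\ell\ge2$ and $\kappa\ge1$. There is a simply connected, rationally elliptic, closed
smooth manifold $M$ such that, with $c=\cat(M_\Q)$, we have for all $r\ge2$
\[
\TC_r(M_\Q)=rc\ \text{ if }\ell\mid r,\qquad\qquad
\TC_r(M_\Q)\le rc-\kappa\ \text{ if }\ell\nmid r .
\]
\end{theorem}

\begin{proof}
Consider the Poincar\'e model $\Aa_\ell^{\otimes(\kappa+1)}$. If its degree is divisible
by $4$, tensor it with the minimal model of $S^2$. Let $\Aa$ be the result. A simply
connected rational Poincar\'e duality space whose dimension is at least $5$ and is not
divisible by $4$ has the rational homotopy type of a simply connected closed smooth
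manifold \cite[Theorem 13.2]{Sullivan1977}, \cite{Barge1976}. So $\Aa$ is the minimal
model of such a manifold $M$. It is rationally elliptic since $\Aa$ has finitely many
generators, and $c=e(\Aa)$ by Proposition \ref{prop:known}(3).

By Lemma \ref{lem:order}(2) and Example \ref{ex:sphere},
\[
rc-\nu_r(\Aa)=(\kappa+1)\bigl(rc_\ell-\nu_r(\Aa_\ell)\bigr).
\]
If $\ell$ divides $r$, this number is zero by Proposition \ref{prop:divisible}. Then
Theorem \ref{thm:bound} and \eqref{eq:sandwich} give $\TC_r(M_\Q)=rc$. Otherwise it is
at least $\kappa+1$ by Proposition \ref{prop:nondivisible}, and Theorem \ref{thm:bound}
gives $\TC_r(M_\Q)\le rc-\kappa$.
\end{proof}

\begin{corollary}\label{cor:main}
The rationality conjecture fails for the rationalizations of simply connected closed
manifolds. For $M$ as in Theorem \ref{thm:main}, the sequence $\TC_r(M_\Q)$ is not
eventually an arithmetic progression, and $(1-t)^k\Ff_{M_\Q}(t)$ is not a polynomial for
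any $k$.
\end{corollary}

\begin{proof}
Otherwise $rc-\TC_r(M_\Q)$ would agree with a polynomial in $r$ for large $r$. This
polynomial would vanish at all large multiples of $\ell$ without being identically zero.
\end{proof}

\begin{example}\label{ex:two}
For $\ell=2$ the algebra $\Nn$ has ten generators. Besides $b_1$ and $b_2$ there are
$u_{00},u_{10},u_{01},u_{11}$, of degrees $7,5,5,3$, with
\[
du_{00}=b_1u_{10}+b_2u_{01},\qquad du_{10}=b_2u_{11},\qquad du_{01}=b_1u_{11},\qquad
du_{11}=0,
\]
and a second copy $v_{00},v_{10},v_{01},v_{11}$ of these. The form $\lambda$ is the sum of
the coefficients of $b_2u_{10}$ and $b_1v_{01}$. Here $\deg g=38$ and $s=19$, so $\Aa_2$
has degree $82$ and $c_2=39$. For $\kappa=1$ we obtain a closed manifold of dimension
$166$ and rational category $79$ for which $\TC_r(M_\Q)=79r$ if and only if $r$ is even.
\end{example}

\section{Conclusions and final remarks}\label{sec:conclusions}

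\begin{enumerate}
\item We have shown that the Farber--Oprea conjecture is false in rational homotopy
theory, even for elliptic closed manifolds. For any $\ell\ge2$, the upper bound in
\eqref{eq:sandwich} can be attained exactly at the multiples of $\ell$, and it can be
missed by an arbitrarily large amount at all other $r$ (Theorem \ref{thm:main}).

\item When $r$ increases by one, the zero-divisor cup-length increases at least by the
cup-length. The corresponding inequality
$\TC_{r+1}(X_\Q)\ge\TC_r(X_\Q)+\cat(X_\Q)$ would imply the conjecture, in view of
\eqref{eq:sandwich}. In our examples it fails at every multiple $r$ of $\ell$.

\item Poincar\'e duality enters the upper bound in Theorem \ref{thm:bound} only through
Lemma \ref{lem:order}(1). For every simply connected $X$ of finite type, Section
\ref{sec:join} shows that $\TC_r(X_\Q)\le n$ as soon as
$\Aa^{\otimes r}\to\Aa^{\otimes r}/K_r^n$ has a module retraction.

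\item The proofs of Lemma \ref{lem:retraction} and Proposition \ref{prop:nondivisible}
use characteristic zero. They give no upper bound for the integral invariants
$\TC_r(M)$, and so they do not decide the conjecture for unlocalized finite complexes.

\item We have not computed $\TC_r(M_\Q)$ when $\ell$ does not divide $r$. More
generally, we do not know whether $r\,\cat(X_\Q)-\TC_r(X_\Q)$ is eventually periodic
for every simply connected finite complex $X$. This is equivalent to asking whether
$\Ff_{X_\Q}$ is a rational function, now with poles allowed at all roots of unity.
\end{enumerate}

\end{document}
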